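\documentclass{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathcal F}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\SPEX}{\mathrm{SPEX}}

\title{A short proof of a general theorem in spectral extremal graph theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\F$ be a family of graphs with linear Tur\'an number. A theorem of Byrne, Desai and Tait describes the $\F$-free graphs of largest spectral radius in terms of the densest $\F$-free graphs with a spanning $K_{k,n-k}$. We give a short, self-contained proof of all six cases of this theorem. Three of the cases were originally restricted to finite families. Our proof lifts the restriction in two of them, and we show by an example that it is needed in the third.
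\end{abstract}

\section{Introduction}

Given a family $\F$ of finite graphs, call a graph \emph{$\F$-free} if none of its subgraphs belongs to $\F$. Let $\ex(n,\F)$ be the largest size of an $\F$-free graph of order $n$, and let $\SPEX(n,\F)$ consist of the $\F$-free graphs of order $n$ whose adjacency matrix has the largest spectral radius. We write $\EX^{J}(n,\F)$ for the set of graphs with the most edges among the $\F$-free graphs of order $n$ that contain $J$.

The systematic study of $\SPEX(n,\F)$ goes back to Nikiforov \cite{N}. For many families, the spectral extremal graphs turned out to consist of a few dominating vertices and a remainder of bounded degree. Byrne, Desai and Tait \cite{BDT} explained this with one theorem about families with $\ex(n,\F)=O(n)$. Their applications include paths, forests, long cycles, chorded cycles and minors.

The proof in \cite{BDT} develops the eigenvector method of Tait and Tobin \cite{TT} and of Cioab\u a, Desai and Tait \cite{CDT}. It locates the vertices of large degree through nine lemmas, governed by four constants subject to eight inequalities. It then estimates the remaining eigenvector entries and compares graphs case by case. Wu, Kang and Ni \cite{WKN} later proved a quantitative stability theorem, also by analysing several weight thresholds and the first and second neighborhoods of a vertex. From it they recovered cases (a)--(d) below for finite families. Zhai, Fang and Lin \cite{ZFL} proved a similar stability theorem for excluded minors.

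Here the vertices of large degree are found by applying one counting argument twice, and the remaining work is done by one modification of the graph and one formula for the spectral radius of a join. The only outside tools are the Perron--Frobenius theorem and elementary linear algebra.

We fix notation and state the results in the remainder of this section. The proofs are in Section \ref{sec:proofs}, and Section \ref{sec:remarks} contains some remarks.

\subsection{Notation}

We use $G+H$ for the join, $G\cup H$ for the disjoint union, and $t\cdot G$ for $t$ disjoint copies of $G$. The order, size, maximum degree, adjacency matrix and spectral radius of $G$ are $|G|$, $e(G)$, $\Delta(G)$, $A(G)$ and $\lambda(G)$. The path on $r$ vertices is $P_r$. For a set $U$ of vertices, $d_U(v)$ counts the neighbors of $v$ in $U$, and $x(U)=\sum_{u\in U}x_u$ for a vector $x$.

Let $w_j(Z)=\mathbf 1^TA(Z)^j\mathbf 1$ be the number of walks of length $j$ in a graph $Z$. Thus $w_0(Z)=|Z|$, $w_1(Z)=2e(Z)$ and $w_j(Z)\le |Z|\Delta(Z)^j$. For $s>\Delta(Z)$ put
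\[
f_Z(s)=\sum_{j\ge0}\frac{w_j(Z)}{s^j}=s\,\mathbf 1^T\bigl(sI-A(Z)\bigr)^{-1}\mathbf 1 .
\]
This function is positive and nonincreasing in $s$.

\subsection{Main results}

Informally, a spectral extremal graph first acquires as many vertices of nearly full degree as $\F$ permits, and then as many further edges as it can. The precise statement follows, with the cases labelled as in \cite[Theorem 1.1]{BDT}.

\begin{theorem}\label{thm:main}
Let $k\ge1$, and let $\F$ be a family such that $\ex(n,\F)=O(n)$ and $K_{k+1,\infty}$ is not $\F$-free. Suppose that graphs $H_n\in\EX^{K_{k,n-k}}(n,\F)$ are given for all large $n$, and consider the following cases:
\begin{itemize}
\item[(a)] $H_n=K_{k,n-k}$;
\item[(b)] $H_n=K_k+\overline{K_{n-k}}$;
\item[(c)] $H_n=K_k+(K_2\cup\overline{K_{n-k-2}})$;
\item[(d)] $H_n=K_k+X_n$, with $e(X_n)\le Qn+O(1)$ for a constant $Q<3/4$;
\item[(e)] $H_n=K_k+X_n$, and $\F$ is finite;
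\item[(f)] $H_n=K_k+X_n$, and for some constant $d$ all but $O(1)$ vertices of $X_n$ have degree $d$ in $X_n$, while $K_k+(\infty\cdot K_{1,d+1})$ is not $\F$-free.
\end{itemize}
Let $n$ be sufficiently large. In cases (a), (b) and (c), $\SPEX(n,\F)=\{H_n\}$. In cases (d) and (f), $\SPEX(n,\F)\subseteq\EX^{K_k+\overline{K_{n-k}}}(n,\F)$. In case (e), each member of $\SPEX(n,\F)$ equals $K_k+Y$ for some $Y$ with $e(Y)\ge e(X_n)-O(n^{1/2})$ and with $\Delta(Y)$ bounded in terms of $\F$.
\end{theorem}

This contains the original statement, in which $k\ge1$ is implicit. There, (e) and (f) also assume a linear bound on $e(X_n)$, which is automatic, and (d) and (f) also assume that $\F$ is finite. Whether infinite families can be allowed in all cases was left open in \cite[Section 4]{BDT}. Theorem \ref{thm:main} allows them in (d) and (f), and they cannot be allowed in (e).

\begin{proposition}\label{prop:example}
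There is an infinite family $\F$ that satisfies every hypothesis of Theorem \ref{thm:main}(e) except finiteness, with $k=1$, and such that for infinitely many $n$ no member of $\SPEX(n,\F)$ has a dominating vertex.
\end{proposition}

Several ingredients come from earlier work. From \cite{BDT} we keep the partition $L,R,E$ of the vertices, the idea of reattaching $E$ to $L$, the replacement argument for finite families, and the analysis of small components in case (d). Lemma \ref{lem:stability} is a qualitative form of stability results in \cite{BDT,WKN,ZFL}, and like them it uses the eigenvalue equation for $A^2$; its short proof is our main simplification. Comparing two graphs through both of their Perron vectors, as in Lemma \ref{lem:switch}, is a standard device usually credited to Rowlinson \cite{R}. Identity \eqref{eq:join} is the two-part case of a formula of Zhang \cite{Z}, who also uses that device and compares spectral radii through walk counts. We prove all of these ingredients in the form that we need.

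\section{Spectral extremal results}\label{sec:proofs}

Until the end of Subsection \ref{sub:proof} we work under the hypotheses of Theorem \ref{thm:main}, with $n$ large and $N=n-k$. Asymptotic estimates depend only on the data in these hypotheses, and in particular they are uniform over vertices. Fix $C$ with $\ex(p,\F)\le Cp$ for all $p\ge1$, and fix $m$ such that $K_{k+1,m}$ is not $\F$-free. Then
\begin{equation}\label{eq:codegree}
\text{any $k+1$ vertices of an $\F$-free graph have fewer than $m$ common neighbors.}
\end{equation}

\subsection{Walks in the edge extremal graphs}

Call a graph $Z$ \emph{admissible} if $K_k+Z$ is $\F$-free. By \eqref{eq:codegree}, admissible graphs have maximum degree less than $m$. Cases (d) and (f) share the property that $X_n$ nearly maximizes the number of short walks among admissible graphs.

\begin{lemma}\label{lem:walks}
In cases (d) and (f) there are constants $c_1,c_2,c_3\ge0$ such that, for $j=1,2,3$ and every admissible $Z$,
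\[
w_j(Z)\le c_j|Z|+O(1)\qquad\text{and}\qquad w_j(X_n)=c_jN+O(1).
\]
\end{lemma}

\begin{proof}
Call a connected graph $T$ \emph{repeatable} if $t\cdot T$ is admissible for all $t$. If a fixed $T$ is not repeatable, then only $O(1)$ vertices of $Z$ lie in copies of $T$. Indeed, a maximal collection of disjoint copies has bounded size and meets every copy, and $\Delta(Z)<m$. The degree bound also shows that any $O(1)$ vertices meet only $O(1)$ walks of length at most $3$.

In case (f), $K_{1,d+1}$ is not repeatable, so all but $O(1)$ vertices of $Z$ have degree at most $d$. Hence we can take $c_j=d^j$.

In case (d), every repeatable $T$ satisfies $e(X_n)\ge e(T)\lfloor N/|T|\rfloor$ by the extremality of $H_n$, and so $e(T)/|T|<3/4$. Since $P_1$ is repeatable, there is a largest $r\le3$ such that $P_r$ is repeatable. No connected graph with exactly $r$ edges is repeatable: for $r\le2$ it is $P_{r+1}$, and for $r=3$ it has at most four vertices. Therefore all but $O(1)$ vertices of $Z$ lie in components with fewer than $r$ edges, that is, in components $P_i$ with $i\le r$. For $i=1,2,3$ the ratios $w_j(P_i)/i$ are
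\[
0,\ 1,\ \tfrac43\quad(j=1),\qquad 0,\ 1,\ 2\quad(j=2),\qquad 0,\ 1,\ \tfrac83\quad(j=3).
\]
They increase strictly with $i$, which gives the upper bound with $c_j=w_j(P_r)/r$. As $P_r$ is repeatable, $w_1(X_n)\ge c_1N-O(1)$. By strictness, all but $O(1)$ vertices of $X_n$ lie in components $P_r$, which gives the estimate for $w_j(X_n)$.
\end{proof}

\subsection{Structure of the spectral extremal graphs}

Fix $G\in\SPEX(n,\F)$, with vertex set $V$, and put $\lambda=\lambda(G)$. Then $\lambda\ge\lambda(K_{k,N})=\sqrt{kN}$. Let $x$ be a nonnegative eigenvector for $\lambda$ with largest entry $1$. Summing the eigenvalue equations gives $\lambda x(V)=\sum_v d(v)x_v\le2Cn$, so
\begin{equation}\label{eq:total}
x(V)=O(\sqrt n).
\end{equation}
Let $L$ consist of $k$ vertices with the largest entries of $x$, let $R$ be the set of common neighbors of $L$, and let $E=V\setminus(L\cup R)$. By \eqref{eq:codegree}, $d_R(v)<m$ for all $v\notin L$.

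\begin{lemma}\label{lem:stability}
We have $|E|=o(n)$. Moreover, $x_u=1-o(1)$ for $u\in L$, and $x_v=o(1)$ for $v\notin L$.
\end{lemma}

\begin{proof}
Let $B\supseteq L$ consist of $t=\lceil\log n\rceil$ vertices with the largest entries of $x$. By \eqref{eq:codegree}, at most $m\binom{t}{k+1}$ vertices $v$ have $d_B(v)>k$, so the sum of $d_B(v)$ over these vertices is at most $mt^{k+2}=o(\sqrt n)$. We use this bound twice. First, by \eqref{eq:total},
\[
\lambda x(B)=\sum_{v\in V}d_B(v)x_v\le kx(V)+mt^{k+2}=O(\sqrt n).
\]
Thus $x(B)=O(1)$, and each entry of $x$ outside $B$ is at most $x(B)/t=o(1)$. Second, if $d_B(v)\le k$, then the entries at the neighbors of $v$ in $B$ sum to at most $x(L)$. Hence, for every vertex $u$,
\begin{equation}\label{eq:key}
kNx_u\le\lambda^2x_u=\sum_{v\sim u}\sum_{z\sim v}x_z\le d(u)x(L)+mt^{k+2}+2e(G)\frac{x(B)}{t}=d(u)x(L)+o(n).
\end{equation}
Taking $u$ with $x_u=1$ yields $x(L)\ge k-o(1)$, so all $k$ entries on $L$ are $1-o(1)$. Since $x(L)\le k$, \eqref{eq:key} also yields $x_u\le d(u)/n+o(1)$ for every $u$. The vertices of $L$ therefore have degree $n-o(n)$, and so $|E|=o(n)$. Finally, each $v\notin L$ has $d(v)\le k+m+|E|=o(n)$, and so $x_v=o(1)$.
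\end{proof}

Form $G'$ from $G$ by changing the neighborhood of every vertex of $E$ to exactly $L$. Thus
\[
G'=W+Y,\qquad\text{where } W=G[L],\quad Y=G[R]\cup\overline{K_{|E|}},\quad\Delta(Y)<m.
\]
We do not assume that $G'$ is $\F$-free. Put $\rho=\lambda(G')\ge\sqrt{kN}$.

\begin{lemma}\label{lem:switch}
There is a constant $c>0$ such that $\rho^2\ge\lambda^2+c|E|$. In particular, if $G'$ is $\F$-free, then $E=\emptyset$ and $G=G'$.
\end{lemma}

\begin{proof}
Let $y$ be the positive Perron vector of $G'$ with $y(L)=\rho$. For $v\notin L$, the eigenvalue equation says that $y_v$ equals $1$ plus $1/\rho$ times a sum of fewer than $m$ entries outside $L$. Applying this also to the largest such entry, we get $1\le y_v\le\rho/(\rho-m)\le2$. Now
\[
(\rho-\lambda)\,x^Ty=x^T\bigl(A(G')-A(G)\bigr)y=\sum_{uv\text{ added}}(x_uy_v+x_vy_u)-\sum_{uv\text{ deleted}}(x_uy_v+x_vy_u).
\]
At least $|E|$ edges were added. Each joins $L$ to $E$, and so contributes at least $1-o(1)$ by Lemma \ref{lem:stability}. At most $C|E|$ edges inside $E$ and $m|E|$ edges between $E$ and $R$ were deleted, and each of these contributes $o(1)$. Hence $(\rho-\lambda)x^Ty\ge|E|/2$. By \eqref{eq:total}, $0<x^Ty\le\rho+2x(V)=O(\rho)$. It follows that $\rho\ge\lambda$ and $\rho^2-\lambda^2\ge\rho(\rho-\lambda)\ge c|E|$. If $G'$ is $\F$-free, then $\rho\le\lambda$, which forces $E=\emptyset$.
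\end{proof}

\subsection{Estimates for joins}

\begin{lemma}\label{lem:join}
Let $J$ and $Z$ be graphs with $|J|=k$, $|Z|=N$ and $\Delta(Z)<m$. Then $s=\lambda(J+Z)$ satisfies
\begin{align}
s^2&=f_J(s)f_Z(s),\label{eq:join}\\
s^2&=kN+\frac{2\bigl(Ne(J)+ke(Z)\bigr)}{\sqrt{kN}}+O(1),\label{eq:expansion}
\end{align}
where the implied constant depends only on $k$ and $m$.
\end{lemma}

\begin{proof}
We have $s\ge\sqrt{kN}>2\max\{k,m\}$. Let $a$ and $b$ be the restrictions of a positive Perron vector to $J$ and $Z$. The equation $(sI-A(J))a=(\mathbf 1^Tb)\mathbf 1$ gives $s\,\mathbf 1^Ta=f_J(s)\,\mathbf 1^Tb$. Symmetrically, $s\,\mathbf 1^Tb=f_Z(s)\,\mathbf 1^Ta$. Multiplying these proves \eqref{eq:join}, and therefore
\[
s^2=\Bigl(k+\frac{2e(J)}s+O(n^{-1})\Bigr)\Bigl(N+\frac{2e(Z)}s+O(1)\Bigr)=kN+\frac{2\bigl(Ne(J)+ke(Z)\bigr)}s+O(1).
\]
In particular $s=\sqrt{kN}+O(1)$. So $1/s=1/\sqrt{kN}+O(n^{-1})$, and \eqref{eq:expansion} follows.
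\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}

Put $\mu=\lambda(H_n)$, so that $\mu\le\lambda\le\rho$, and put $n'=n-|E|=n-o(n)$. The graph $G[L\cup R]$ is $\F$-free, has order $n'$, and contains $K_{k,n'-k}$. The extremality of $H_{n'}$ gives
\begin{equation}\label{eq:edges}
e(W)+e(Y)\le e(H_{n'})-k(n'-k).
\end{equation}

In case (a) the right side is $0$. So $G'=H_n$, which is $\F$-free, and $G=H_n$ by Lemma \ref{lem:switch}.

Cases (b) and (c) follow from (d) with $Q=0$, because in these cases $H_n$ is, up to isomorphism, the only graph of its order and size that contains $K_k+\overline{K_{n-k}}$. It remains to treat (d), (e) and (f). Write $X=X_n$.

\emph{Step 1: $e(Y)\le e(X)+O(1)$.} By \eqref{eq:edges}, it suffices to show that $e(X_{n'})\le e(X)+O(1)$. In cases (d) and (f), this is Lemma \ref{lem:walks} with $j=1$. In case (e), suppose that $G'$ contains a copy of some $F\in\F$. Since $|F|=O(1)$, we can replace the vertices of the copy that lie in $E$ by unused vertices of $R$. This gives a copy of $F$ in $G[L\cup R]$, a contradiction. So $G'$ is $\F$-free, and Lemma \ref{lem:switch} gives $G=G'$ and $n'=n$.

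\emph{Step 2: $W$ is complete.} Applying \eqref{eq:expansion} to $G'$ and to $H_n$, and using $\rho\ge\mu$, we obtain
\[
N\Bigl(\tbinom k2-e(W)\Bigr)+k\bigl(e(X)-e(Y)\bigr)\le O(\sqrt n).
\]
The second term is at least $-O(1)$ by Step 1. Hence $W=K_k$ and $e(Y)\ge e(X)-O(\sqrt n)$. Since $\Delta(Y)<m$, this proves (e).

\emph{Step 3: cases (d) and (f).} By Step 2, $G[R]$ is admissible. Lemma \ref{lem:walks} then gives $w_j(Y)=w_j(G[R])\le w_j(X)+O(1)$ for $j=2,3$. Also $\sum_{j\ge4}w_j(Y)\rho^{-j}=O(N\rho^{-4})=O(n^{-1})$. Therefore
\[
f_Y(\rho)-f_X(\rho)\le\frac{2\bigl(e(Y)-e(X)\bigr)}{\rho}+O(n^{-1}).
\]
By \eqref{eq:join} and monotonicity, $\rho^2=f_{K_k}(\rho)f_Y(\rho)$ and $\mu^2=f_{K_k}(\mu)f_X(\mu)\ge f_{K_k}(\rho)f_X(\rho)$. Together with Lemma \ref{lem:switch}, this gives
\[
c|E|\le\rho^2-\mu^2\le f_{K_k}(\rho)\left(\frac{2\bigl(e(Y)-e(X)\bigr)}{\rho}+O(n^{-1})\right).
\]
Here $k\le f_{K_k}(\rho)\le2k$, and $\rho=\Theta(\sqrt n)$ by \eqref{eq:expansion}. By Step 1 the right side is at most $O(n^{-1/2})$, so $E=\emptyset$ and $G=K_k+Y$. The right side is also nonnegative, so the integer $e(Y)-e(X)$ is at least $-O(n^{-1/2})$, and hence at least $0$. Thus $e(G)\ge e(H_n)$. No $\F$-free graph of order $n$ containing $K_k+\overline{K_{n-k}}$ has more edges than $H_n$, so $G\in\EX^{K_k+\overline{K_{n-k}}}(n,\F)$. \qed

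\subsection{A counterexample for infinite families}

This subsection is not needed for Theorem \ref{thm:main}. It uses the Loomis--Whitney inequality \cite{LW}: if $S\subseteq\mathbb Z^3$ is finite, then the sizes of its projections to the three coordinate planes have product at least $|S|^2$.

\begin{proof}[Proof of Proposition \ref{prop:example}]
Let $\ell_1=3$ and $\ell_{i+1}=\ell_i^3+3$. Let $T_i$ be the Cartesian product of three cycles of length $\ell_i$, a $6$-regular graph, and put $G_i=(K_1+T_i)\cup K_1$. Let $\F$ consist of all finite graphs that are not contained in any $G_i$. The $\F$-free graphs are then exactly the subgraphs of the $G_i$. So $\ex(n,\F)\le4n$, all stars are $\F$-free, and $K_{2,8}$ is not. Every member of $\EX^{K_{1,n-1}}(n,\F)$ has the form $K_1+X_n$, so the hypotheses hold.

Take $n=|G_i|=\ell_i^3+2$ with $i$ large, and $N=n-1$. Suppose that $K_1+Z$ is $\F$-free and has order $n$. This graph is connected, so it lies in $K_1+T_j$ for some $j>i$, and comparing degrees shows that $Z\subseteq T_j$. Since $N<\ell_j$, the vertices of $Z$ avoid some value of each coordinate, and so $Z$ embeds in the grid $\mathbb Z^3$. By the Loomis--Whitney inequality, in some coordinate direction $Z$ meets at least $N^{2/3}$ lines. A line with $p\ge1$ vertices of $Z$ carries at most $p-1$ edges, so $e(Z)\le3N-N^{2/3}$. Now \eqref{eq:expansion} gives
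\[
\lambda(K_1+Z)^2\le N+6\sqrt N-2N^{1/6}+O(1),\qquad \lambda(G_i)^2=\lambda(K_1+T_i)^2=N+6\sqrt N+O(1).
\]
Hence $K_1+Z\notin\SPEX(n,\F)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{itemize}
\item The proof of Lemma \ref{lem:stability} does not use extremality. It works for every $K_{k+1,m}$-free graph with $O(n)$ edges and $\lambda^2\ge kn-o(n)$, so it can replace the corresponding step in other problems about sparse graphs.
\item The special hypotheses of (d) and (f) enter only through Lemma \ref{lem:walks}. The same conclusion therefore holds whenever $H_n=K_k+X_n$ and the estimates of that lemma are valid. Our proof of the lemma stops at $Q=3/4$ because $P_4$ and $K_{1,3}$ have equal order and size, while $w_2(P_4)=10$ and $w_2(K_{1,3})=12$. These two trees also underlie the example given for $Q=3/4$ in \cite{BDT}.
\item We have not considered the separate theorem in \cite{BDT} on the matrix $\alpha D+(1-\alpha)A$, or the question raised there of weakening the hypothesis $\ex(n,\F)=O(n)$. It would be interesting to know whether a variant of \eqref{eq:key} gives an equally short proof of the spectral even cycle theorem \cite{CDT}.
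\end{itemize}

\end{document}
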